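\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\two}{\rightrightarrows}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{\bf A Simple Linear-Time 3-Approximation for Preserving the 2-Edge-Connected Blocks of a Directed Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a strongly connected digraph, we seek a smallest strongly connected spanning subgraph with the same $2$-edge-connected blocks (\textsf{2EC-B}), or with the same $2$-edge-connected blocks and components (\textsf{2EC-B-C}). Georgiadis, Italiano, Papadopoulos and Parotsidis proved that both problems have linear-time $4$-approximation algorithms, provided in the second case that the components are given. We give a simpler proof, which also lowers the ratio to $3$. A digraph with a single nontrivial block is handled by four spanning trees rooted in that block. Any other digraph is split along one-edge cuts into such pieces, and the bound on the size of the solution carries over each split by a one-line calculation.
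\end{abstract}

\section{Introduction}
\label{sec:introduction}

Throughout, $G=(V,E)$ is a strongly connected directed graph (digraph) with $n$ vertices and $m$ edges. Parallel edges are allowed. Two vertices are \emph{$2$-edge-connected} if they stay mutually reachable whichever single edge is deleted. The classes of this equivalence relation are the \emph{$2$-edge-connected blocks}, or just \emph{blocks}, of $G$. A block is \emph{nontrivial} if it has at least two vertices, and $n'$ denotes the number of vertices in nontrivial blocks. A digraph with only one block is called $2$-edge-connected. The vertex sets of the maximal $2$-edge-connected subgraphs of $G$, single vertices included, are its \emph{$2$-edge-connected components}. They partition $V$, and may do so more finely than the blocks, because the paths that hold a block together can run outside it.\footnote{This is the terminology of \cite{GIPP}. Several later papers use the word ``component'' for what is here a block.}

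We study two NP-hard problems from \cite{GIPP}. Each asks for a strongly connected spanning subgraph of $G$ with as few edges as possible, subject to having
\begin{itemize}
\item[(i)] the same blocks as $G$ (\textsf{2EC-B}), or
\item[(ii)] the same blocks and the same $2$-edge-connected components as $G$ (\textsf{2EC-B-C}).
\end{itemize}
The main theorem of Georgiadis, Italiano, Papadopoulos and Parotsidis \cite{GIPP} states that \textsf{2EC-B} can be approximated within a factor of $4$ in linear time, and that the same holds for \textsf{2EC-B-C} once the components are known. (They can be found in $O(n^2)$ time in a simple digraph \cite{HKL}.) We reprove this theorem, with $3$ in place of $4$.

\subsection{Related work}
\label{sec:related-work}

Georgiadis, Italiano, Laura and Parotsidis \cite{GILP} compute the blocks in linear time. They form auxiliary graphs from a dominator tree, repeat this in the reverse of each auxiliary graph, and end with a computation of strongly connected components. By collecting spanning trees at all three stages, they also obtain a solution of \textsf{2EC-B} with $O(n)$ edges. The proof in \cite{GIPP} builds on the correctness of that construction. It modifies the last two stages and uses a charging scheme, with cases for the auxiliary vertices of the two levels, to bound the output by $4n+2n'-2$ edges. See also \cite{GIKPP}, which covers vertex connectivity as well. Another linear-size construction, based on loop nesting trees, is given in \cite{GIP}, and sparse subgraphs that preserve higher connectivity are studied in \cite{HSW}. We are not aware of an earlier ratio below $4$ for either problem.

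The decomposition we use is not new. Its three phases follow \cite{GILP}. Refined auxiliary graphs, in particular ones whose original vertices all lie in one block, have been used to compute higher connectivity and twinless connectivity \cite{GKPP,GKK,GKKPP}. Splitting a graph into the two contractions of a cut is also familiar from the tight cut decomposition of matching theory \cite{Lovasz}. From \cite{GIPP} we take the lower bound $n+n'$ and the reduction of \textsf{2EC-B-C} to \textsf{2EC-B}. We prove all of these facts here, in the form we need.

\subsection{Our results}
\label{sec:our-results}

For $n\ge 3$ we find in linear time a solution of \textsf{2EC-B} with at most
\[
\varphi(G)=3n+\tfrac32\, n'-5
\]
edges. This gives the ratio $3$ for both problems (Theorem~\ref{thm:main}).

What is new is that \emph{no edge is chosen until the decomposition is finished}. By then each piece has at most one nontrivial block, so we can root spanning trees inside that block, as in the classical $2$-approximation for a $2$-edge-connected input \cite{Edmonds,Tarjan76}. Their correctness and their size are then immediate. One lemma about a single cut (Lemma~\ref{lem:split}) carries both back to $G$. It replaces the stage-by-stage correctness proof of \cite{GILP}, as well as the modified stages and the charging scheme of \cite{GIPP}. Besides Menger's theorem and depth-first search, we rely only on the linear-time algorithms for dominators and independent spanning trees, which \cite{GIPP} also uses.

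Section~\ref{sec:preliminaries} fixes notation and states these tools. Section~\ref{sec:algorithm} contains the algorithm and its analysis, and Section~\ref{sec:concluding} lists open questions.

\section{Preliminaries}
\label{sec:preliminaries}

\paragraph{Certificates.}
Write $u\two v$ if $v$ is reachable from $u$ and remains so after the deletion of any one edge. This relation is transitive. For $u\neq v$ it means, by Menger's theorem, that there are two edge-disjoint paths from $u$ to $v$. A vertex is \emph{thin} if its indegree or its outdegree is one. A thin vertex belongs to no nontrivial block.

A \emph{certificate} of $G$ is a feasible solution of \textsf{2EC-B}, and we identify it with its edge set. Adding edges of $G$ to a certificate gives a certificate. A certificate is \emph{light} if it has at most $\varphi(G)$ edges.

\paragraph{Contractions.}
The digraph $G/X$ is obtained by contracting the vertex set $X$ into one new vertex and discarding loops. The other edges keep their identity, and the name of a vertex of $X$ may be used for the new vertex. Contraction preserves reachability and every relation $u\two v$. To \emph{trim} a digraph is to delete some edges, leaving at least two parallel copies of each deleted edge. Trimming changes neither reachability nor $\two$. The reverse of $G$ is denoted by $G^R$.

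A nonempty set $X\subsetneq V$ is \emph{tight} if exactly one edge enters it. A family $\cL$ of tight sets is \emph{laminar} if any two members are nested or disjoint; then $|\cL|<2n$. We represent such a family by the inclusion tree of $\cL\cup\{V\}$, together with the edge entering each member. Every vertex is \emph{attached} to the smallest set of this tree that contains it.

\paragraph{Dominators and independent spanning trees.}
Suppose that a start vertex $s$ reaches all vertices of a digraph. A vertex $u$ \emph{dominates} $v$ if it lies on every path from $s$ to $v$. Domination is the ancestor relation of a tree rooted at $s$, the \emph{dominator tree}.

\begin{theorem}[\cite{AHLT,BGKRTW,GT}]
\label{thm:tools}
In linear time one can compute the dominator tree, and also two spanning trees directed away from $s$ such that, for each vertex $v$, the two tree paths from $s$ to $v$ have only dominators of $v$ in common.
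\end{theorem}

We need the version for edges. For an edge $e$ of $G$, let $D(e)$ be the set of vertices that $s$ does not reach in $G\setminus e$. No edge other than $e$ can enter $D(e)$, so $D(e)$ is either empty or tight with entering edge $e$. Let $\cD(G,s)$ be the family of nonempty sets $D(e)$.

\begin{corollary}
\label{cor:tools}
The family $\cD(G,s)$ is laminar and can be computed in linear time. In linear time one can also compute a spanning subgraph $F(G,s)$ in which $s$ has indegree zero, every other vertex has indegree at most two and is reachable from $s$, and $s\two v$ holds whenever it holds in $G$.
\end{corollary}

\begin{proof}
Subdivide each edge $e$ by a vertex $x_e$ and apply Theorem~\ref{thm:tools}. The set $D(e)$ consists of the original vertices below $x_e$ in the dominator tree, which proves the first claim. Put $e$ in $F(G,s)$ if $x_e$ is the parent of the head of $e$ in one of the two spanning trees. If $s\two v$ in $G$, then no $x_e$ dominates $v$, so the two tree paths to $v$ give edge-disjoint paths in $F(G,s)$.
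\end{proof}

\section{The approximation algorithm}
\label{sec:algorithm}

We first reduce \textsf{2EC-B-C} to \textsf{2EC-B}. We then solve \textsf{2EC-B} for digraphs with at most one nontrivial block, and finally reduce the general case to that one.

\subsection{Maintaining the $2$-edge-connected components}
\label{sec:components}

Let $C_1,\dots,C_k$ be the $2$-edge-connected components of $G$. The \emph{condensed graph} $\widehat G$ is obtained by contracting each of them.

\begin{lemma}
\label{lem:condensed}
A spanning subgraph $K$ of $G$ is feasible for \textsf{2EC-B-C} if and only if each $K[C_i]$ is a certificate of $G[C_i]$ and the remaining edges of $K$ form a certificate of $\widehat G$.
\end{lemma}

\begin{proof}
Every $2$-edge-connected subgraph of $K$ lies within some $C_i$. So $K$ has the same components as $G$ exactly when each $K[C_i]$ is $2$-edge-connected, that is, a certificate of $G[C_i]$. Assume that this holds. Deleting one edge leaves every $K[C_i]$ strongly connected, so contracting the sets $C_i$ changes neither reachability nor $\two$ in $K$. The same is true in $G$. Hence $K$ is a certificate of $G$ if and only if its contraction is a certificate of $\widehat G$.
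\end{proof}

\subsection{Digraphs with one nontrivial block}
\label{sec:one-block}

\begin{lemma}
\label{lem:base}
Suppose that $n\ge3$ and that we are given a set $B$, possibly empty, of pairwise $2$-edge-connected vertices such that every vertex outside $B$ is thin. Then a light certificate of $G$ can be computed in linear time.
\end{lemma}

\begin{proof}
If $|B|\le1$, there is no nontrivial block. Take a spanning out-tree and a spanning in-tree with a common root. They have at most $2n-2\le 3n-5$ edges.

Otherwise $B$ is the only nontrivial block, and $n'=|B|\ge2$. Choose $s\in B$, and take the union of $F(G,s)$ and the reverse of $F(G^R,s)$. This subgraph is strongly connected and has $s\two v\two s$ for all $v\in B$, so it is a certificate. Count the edges of the first part at their heads and those of the second part at their tails. Then $s$ receives none, every other vertex at most four, and a thin vertex at most three. The total is at most
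\[
4(n'-1)+3(n-n')=3n+n'-4\le\varphi(G). \qedhere
\]
\end{proof}

\subsection{Splitting along tight sets}
\label{sec:splitting}

To \emph{split} $G$ along a tight set $X$ is to replace it by the two strongly connected digraphs $G_1=G/X$ and $G_2=G/(V\setminus X)$. We call the two new vertices \emph{auxiliary}. Both are thin: the one in $G_1$ has indegree one, and the one in $G_2$ has outdegree one.

\begin{lemma}
\label{lem:split}
If $H_1$ and $H_2$ are light certificates of $G_1$ and $G_2$, then $H_1\cup H_2$ is a light certificate of $G$.
\end{lemma}

\begin{proof}
Let $e=(p,r)$ be the edge entering $X$. Consider any spanning subgraph $K$ of $G$ for which $K_1=K/X$ and $K_2=K/(V\setminus X)$ are strongly connected. We claim that $K$ is strongly connected, and that its nontrivial blocks are those of $K_1$ together with those of $K_2$.

A simple path that starts at the auxiliary vertex of $K_2$ begins with $e$ and then stays in $X$. So $r$ reaches all of $X$ within $K[X]$. Consequently, a simple path of $K_1$ between two vertices outside $X$ lifts to $K$: if it visits the auxiliary vertex, it arrives by $e$, and we insert a path of $K[X]$ from $r$ to the tail of its next edge. Of two edge-disjoint paths at most one uses $e$, so their lifts are edge-disjoint. Symmetrically, all of $V\setminus X$ reaches $p$ within $K[V\setminus X]$, and paths of $K_2$ between vertices of $X$ lift in the same way.

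Thus the vertices on each side of the cut are mutually reachable in $K$. Since $K$ crosses the cut in both directions, it is strongly connected. For $u$ and $v$ on the same side, lifting and contraction show that $u\two v$ holds in $K$ if and only if it holds in the $K_i$ that leaves this side uncontracted. No block of $K$ meets both sides, and the auxiliary vertices are thin. The claim follows.

Apply the claim to $K=G$ and to $K=H_1\cup H_2$. In the latter case $K_i$ contains $H_i$ and so is a certificate of $G_i$. Therefore $H_1\cup H_2$ is a certificate of $G$. Together, $G_1$ and $G_2$ have $n+2$ vertices, of which $n'$ lie in nontrivial blocks, and $e$ belongs to both $H_1$ and $H_2$. Hence
\[
|H_1\cup H_2|\le\varphi(G_1)+\varphi(G_2)-1=3(n+2)+\tfrac32\,n'-11=\varphi(G). \qedhere
\]
\end{proof}

To achieve linear time we perform many splits at once. Let $\cL$ be a laminar family of tight sets. Splitting along all its members, innermost first, produces one \emph{piece} $G_X$ for each $X\in\cL\cup\{V\}$. This piece is $G$ with each child of $X$ contracted, and with $V\setminus X$ contracted if $X\neq V$. Its uncontracted vertices are those attached to $X$.

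\begin{lemma}
\label{lem:build}
Given $\cL$, trimmed versions of all the pieces can be built in $O(m)$ total time. In particular, their total size is $O(m)$.
\end{lemma}

\begin{proof}
An edge of $G_X$ is of one of three kinds.
\begin{itemize}
\item[(a)] It has an uncontracted endpoint. Each edge of $G$ is of this kind in at most two pieces.
\item[(b)] It joins two contracted sets and enters a child $Y$ of $X$. There is at most one such edge for each $Y$.
\item[(c)] It goes from a child $Y$ of $X$ to $V\setminus X$. For a fixed $Y$ these edges are parallel.
\end{itemize}
We keep all edges of kinds (a) and (b). For kind (c), number the vertices so that every member of $\cL$ is an interval. In one bottom-up pass find for each $Y$, among the edges with tail in $Y$, two with the smallest heads and two with the largest heads. Since $X$ is an interval, these include all the edges from $Y$ to $V\setminus X$ or at least two of them. We keep the ones that leave $X$. Altogether $O(m+|\cL|)=O(m)$ edges are kept.

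It remains to locate their endpoints. For an endpoint $v\in X$ that is not attached to $X$, we need the child of $X$ containing $v$. Traverse the inclusion tree, storing the current path from the root in an array indexed by depth. On reaching the set to which $v$ is attached, answer each query about $v$ by one lookup.
\end{proof}

\subsection{Separating the blocks}
\label{sec:separating}

\begin{lemma}
\label{lem:root}
Let $X\in\cD(G,s)\cup\{V\}$. Let $r$ be the head of the edge entering $X$, or $r=s$ if $X=V$. Then $r\two v$ for every vertex $v$ attached to $X$.
\end{lemma}

\begin{proof}
Every simple path from $s$ to $v$ passes through $r$ and from there on stays in $X$. Let $g$ be an edge. If $v\notin D(g)$, one of these paths avoids $g$. If $v\in D(g)$, then $X\subseteq D(g)$, so the tail of $g$ is outside $X$. In either case $r$ reaches $v$ without using $g$.
\end{proof}

We now split $G$ in three phases, building the pieces by Lemma~\ref{lem:build}. A vertex of a piece is \emph{ordinary} if it is an original vertex of $G$. Every other vertex is auxiliary, and it is thin because contracting other vertices or trimming cannot raise its degrees. Our aim is that the ordinary vertices of each final piece be pairwise $2$-edge-connected. Recall that a relation $u\two v$, once established, is inherited by all later pieces.

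\begin{description}
\item[Phase 1.] Choose any vertex $s$ and split $G$ along $\cD(G,s)$. By Lemma~\ref{lem:root}, each piece $P$ comes with a vertex $r$ such that $r\two v$ for all ordinary vertices $v$ of $P$.

\item[Phase 2.] Split each $P^R$ along $\cD(P^R,r)$, and reverse the pieces back. This amounts to splitting $P$ along the complements of those sets. Let $Q$ be the piece of a set $X$, and let $u,v$ be ordinary vertices of $Q$.

If $X=V(P)$, then Lemma~\ref{lem:root} for $P^R$ gives $u\two r$. Hence $u\two r\two v$, and $Q$ is final.

Otherwise exactly one edge $f$ leaves $X$ in $P$, and Lemma~\ref{lem:root} gives $u\two q$, where $q$ is the tail of $f$. Since $r\notin X$, in $Q$ the head of $f$ is the vertex into which $r$ was contracted. So, for every edge $g\neq f$, we can go in $Q\setminus g$ from $u$ to $q$, along $f$ to $r$, and on to $v$. Only the deletion of $f$ can still separate two ordinary vertices of $Q$.

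\item[Phase 3.] For each such $Q$, list the strongly connected components $S_1,\dots,S_t$ of $Q\setminus f$ in topological order \cite{Tarjan72}. The sets $S_1\cup\dots\cup S_i$ with $1\le i<t$ are entered only by $f$, so they form a chain of tight sets. Split $Q$ along this chain. The ordinary vertices of a resulting piece lie in a single $S_i$, so the deletion of $f$ does not separate them either. They are therefore pairwise $2$-edge-connected.
\end{description}

By Corollary~\ref{cor:tools} and Lemma~\ref{lem:build}, each phase takes time linear in the total size of its input. The three phases thus take $O(m)$ time.

\subsection{The approximation ratio}
\label{sec:ratio}

The algorithm runs the three phases and applies Lemma~\ref{lem:base} to every final piece with at least three vertices, taking $B$ to be its set of ordinary vertices. It returns the union of these certificates.

\begin{theorem}
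\label{thm:main}
For $n\ge3$, a certificate of $G$ with at most $3n+\frac32n'-5$ edges can be computed in linear time. Consequently, \textsf{2EC-B} has a linear-time $3$-approximation algorithm, and so does \textsf{2EC-B-C} when the $2$-edge-connected components are given.
\end{theorem}

\begin{proof}
The final pieces have total size $O(m)$, so the algorithm runs in linear time. View the three phases as a sequence of single splits and trimmings. We show by backward induction that, for every digraph $K$ with at least three vertices that occurs in this sequence, the edges chosen in the final pieces derived from $K$ form a light certificate of $K$.

If $K$ is final, this is Lemma~\ref{lem:base}. If $K$ is trimmed, its vertices and blocks do not change, so a light certificate of the trimmed graph is one of $K$. If $K$ is split into two graphs with at least three vertices each, we apply Lemma~\ref{lem:split}. In the remaining case one of the two graphs has two vertices and contributes nothing, while the other is $K$ itself with one vertex renamed. Taking $K=G$ proves the first statement.

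In any certificate, every vertex has an entering edge and every vertex of a nontrivial block has at least two. The optimum is therefore at least $n+n'$, whereas $\varphi(G)\le3(n+n')$. Instances with $n\le2$ are trivially solved exactly. This gives the ratio for \textsf{2EC-B}.

By Lemma~\ref{lem:condensed}, an instance of \textsf{2EC-B-C} consists of the independent \textsf{2EC-B} instances $\widehat G$ and $G[C_1],\dots,G[C_k]$, whose edge sets partition $E$. Its optimum is the sum of their optima. Given the components, we build these instances and approximate each within a factor of $3$, in linear total time.
\end{proof}

The edge-deletion heuristics of \cite{GIPP} that return a minimal solution inherit the better ratio.

\begin{corollary}
Every inclusion-wise minimal solution of \textsf{2EC-B} or \textsf{2EC-B-C} is a $3$-approximation.
\end{corollary}

\begin{proof}
A minimal certificate $H$ of $G$ is its own only certificate. If $n\le2$, it is optimal. Otherwise Theorem~\ref{thm:main}, applied to $H$, gives $|H|\le\varphi(H)=\varphi(G)\le 3(n+n')$. For \textsf{2EC-B-C}, apply this to each of the instances in Lemma~\ref{lem:condensed}.
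\end{proof}

\section{Concluding remarks}
\label{sec:concluding}

Whether the ratio $3$ is attained by this algorithm is open. The analysis allows it to be approached only when $n'$ is small compared with $n$, and the factor comes from the three edges allotted to each thin vertex in Lemma~\ref{lem:base}. The question of \cite{GIPP}, whether the minimal solutions found by their heuristics are always within a factor of $2$, is not settled here. It would also be interesting to know whether postponing the choice of edges simplifies the corresponding results for vertex connectivity \cite{GIKPP}.

\end{document}
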